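\documentclass[11pt]{amsproc}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{result}[thm]{Result}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\EKR}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PG}{PG}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Maximum Erd\H{o}s-Ko-Rado sets of chambers]{Maximum Erd\H{o}s-Ko-Rado sets of chambers in vector spaces of even and odd dimension}
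\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two chambers, or complete flags, of $\ff_q^d$ are opposite if their subspaces of complementary dimensions intersect trivially. An Erd\H{o}s-Ko-Rado set is a set of pairwise non-opposite chambers. For $d=2n$, Heering, Lansdown and Metsch classified the maximum Erd\H{o}s-Ko-Rado sets when $q$ is large compared to $n$. We prove this classification for every $n$ and every prime power $q$. For $d=2n+1\ge7$ even the maximum size was unknown. We determine the size and the structure of the maximum sets for all but finitely many pairs $(n,q)$.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Erd\H{o}s, Ko and Rado \cite{EKR} on intersecting families of sets has counterparts for many other structures. Such an \emph{EKR theorem} consists of a sharp bound and a description of the families that attain it. For subspaces of a finite vector space the bound was established in full by Frankl and Wilson \cite{FW}, and the description was completed by Newman \cite{Newman} and Tanaka \cite{Tanaka}. This paper deals with the corresponding problem for chambers.

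Let $V=\ff_q^d$. Its subspaces of dimension $1$ and $d-1$ are called \emph{points} and \emph{hyperplanes}. A \emph{chamber} $C$ is a chain $C_1<\dots<C_{d-1}$ of subspaces with $\dim C_i=i$, and we put $C_0=\{0\}$ and $C_d=V$. We write $\theta_k=(q^k-1)/(q-1)$, so that $V$ has $z_d=\theta_1\theta_2\cdots\theta_d$ chambers. Chambers $C$ and $D$ are \emph{opposite} when $V=C_i\oplus D_{d-i}$ for all $i$. This relation defines the \emph{Kneser graph on chambers} $\Gamma_d(q)$, whose independent sets are called \emph{EKR-sets}. The sets in the following example are called \emph{classical}.

\begin{example}\label{ex:classical}
\begin{enumerate}[(a)]
\item Let $d=2n$. Take all chambers $C$ for which $C_n$ contains a fixed point, or all chambers $C$ for which $C_n$ lies in a fixed hyperplane.
\item Let $d=2n+1$ and let $P$ be a point. Let $\mathcal I$ consist of all $n$-subspaces of $V/P$ on a fixed point of $V/P$, or of all those in a fixed hyperplane of $V/P$. Take all chambers $C$ with $P\le C_n$, together with all chambers $C$ with $P\le C_{n+1}$ and $C_{n+1}/P\in\mathcal I$. The duals of these sets are also called classical.
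\end{enumerate}
\end{example}

In (b), the members of $\mathcal I$ pairwise meet. Hence any two of the chosen chambers satisfy $P\le C_n\cap D_{n+1}$, or $P\le D_n\cap C_{n+1}$, or $\dim(C_{n+1}\cap D_{n+1})\ge2$, and so they are not opposite. This construction is due to Blokhuis and Brouwer \cite{BB}, who gave it for flags of type $\{n,n+1\}$, that is, incident pairs of subspaces of these dimensions.

De Beule, Mattheus and Metsch \cite{DMM1} proved that an EKR-set has at most $z_d/(q^{d/2}+1)$ elements. For $d=2n$ the classical sets attain this bound. Building on \cite{DMM2}, Heering, Lansdown and Metsch \cite{HLM} showed that no other set does if $n=2$ (see also \cite{HM}), or if $n\ge3$ and $q$ is at least a threshold $m_n$. Their thresholds for $n=3,\dots,8$ are $23$, $46$, $77$, $116$, $163$ and $218$. Related results for polar spaces are in \cite{DHMM}. Our first theorem removes the condition on $q$.

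\begin{thm}\label{thm:even}
For every integer $n\ge2$ and every prime power $q$, every maximum EKR-set of chambers of $\ff_q^{2n}$ is classical.
\end{thm}

Much less is known in odd dimension, where the bound of \cite{DMM1} exceeds the size of the classical sets by a factor of order $\sqrt q$. The maximum EKR-sets are classical for $d=3$, and Heering proved the same for $d=5$ and $q\ge749$; both statements can be found in \cite{H1}. For flags of type $\{n,n+1\}$ the problem was solved for $n=2$ in \cite{BB}, and for $q$ large compared to $n$ in \cite{MW} ($n=3$) and \cite{H2} (all $n$). For chambers, the dimensions $d\ge7$ have remained open, see the introduction of \cite{H2}. Our second theorem treats these dimensions.

\begin{thm}\label{thm:odd}
There is an absolute constant $c$ with the following property. If $n\ge3$ and $q^n\ge c$, then every EKR-set $\EKR$ of chambers of $\ff_q^{2n+1}$ satisfies
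\[
|\EKR|\le\frac{(\theta_{2n}+q^n)\,z_{2n}}{q^n+1},
\]
with equality if and only if $\EKR$ is classical.
\end{thm}

Thus one threshold for $q$ serves all $n$, and for large $n$ every field is covered, including $\ff_2$. Together with \cite{H1}, the two theorems solve the EKR problem on chambers of $\ff_q^d$ for all but finitely many pairs $(d,q)$. We do not settle the remaining pairs, all of which have odd $d\ge5$. The constant $c$ can be computed from the proof, but it is large.

Section \ref{sec:prelim} collects facts on the eigenvalues of $\Gamma_d(q)$. In Section \ref{sec:even} we prove Theorem \ref{thm:even}. Like \cite{HLM}, we start from the eigenspace found in \cite{DMM2}, but we then compare chambers that differ in a single subspace. Section \ref{sec:densities} develops estimates for the distribution of an EKR-set over the points, and Section \ref{sec:odd} derives Theorem \ref{thm:odd} from them.

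\section{Preliminaries}\label{sec:prelim}

From now on $d\ge4$. A correlation of $V$ induces an automorphism of $\Gamma_d(q)$, so every statement below has a dual.

\begin{notation}
\begin{enumerate}[1.]
\item We denote by $\mu$ the uniform probability measure on the chambers. Real functions on the chambers carry the inner product $\langle f,g\rangle=\EE(fg)$ and its norm $\|\cdot\|$. The characteristic function of a set $X$ is $\one_X$, and the \emph{density} of $X$ in $Y$ is $\mu(X\cap Y)/\mu(Y)$.
\item We put $N=\theta_d$ and $p_k=\theta_k/N$. Thus $p_k$ is the measure of the set $\{P\le C_k\}$ of chambers whose $k$-subspace contains a given point $P$. Note that $N\le 2q^{d-1}$ and $\frac12q^{k-d}\le p_k\le q^{k-d}$ for $1\le k\le d$.
\item We write $(Af)(C)$ for the average of $f$ over the chambers opposite to $C$. The operator $A$ is self-adjoint.
\item For a real function $w$ on the points and a subspace $S$, we put $w(S)=\sum_{P\le S}w(P)$, and we put $w^{(k)}(C)=w(C_k)$. Let $U$ be the space of all $w$ with $w(V)=0$.
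\item Let $W_0$ be the space of constant functions on the chambers, let $W_1$ be the span of the $w^{(k)}$ with $w\in U$ and $1\le k<d$, and let $W_2=(W_0+W_1)^\perp$. These three spaces are mutually orthogonal.
\end{enumerate}
\end{notation}

Two $k$-subspaces are \emph{neighbours} if they meet in dimension $k-1$. In this case they belong to two chambers that agree in all other subspaces. The resulting graph on the $k$-subspaces is the Grassmann graph, which is connected.

\begin{lemma}\label{L:inversion}
Let $w$ be a real function on the points of a space $B$ of dimension $b$, and let $1\le k<b$. There are $\alpha>0$ and $\beta$ such that every point $P$ satisfies $\sum_Sw(S)=\alpha w(P)+\beta w(B)$, where $S$ runs over the $k$-subspaces on $P$. In particular, if $w(S)$ is the same for all $k$-subspaces, then $w$ is constant.
\end{lemma}
\begin{proof}
Take $\beta=\gauss{b-2}{k-2}$, which is $0$ for $k=1$, and $\alpha=\gauss{b-1}{k-1}-\beta=q^{k-1}\gauss{b-2}{k-1}$.
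\end{proof}

\begin{lemma}\label{L:action}
\begin{enumerate}[(a)]
\item Each element of $W_1$ has a unique expression $\sum_{k=1}^{d-1}w_k^{(k)}$ with $w_k\in U$.
\item For every point $P$ and $0\le k\le d$ we have $A\one_{\{P\le C_k\}}=q^{k-d}\one_{\{P\not\le C_{d-k}\}}$.
\item For $w\in U$ we have $Aw^{(k)}=-q^{k-d}w^{(d-k)}$. Hence $A$ preserves $W_0$, $W_1$ and $W_2$, and $\|Ag\|=q^{-d/2}\|g\|$ for $g\in W_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If the sum is zero, then $w_k(S)=w_k(S')$ for all neighbouring $k$-subspaces $S,S'$. So $w_k=0$ by Lemma \ref{L:inversion}.

(b) The stabilizer of a chamber $C$ is transitive on the complements of $C_{d-k}$. Hence the $k$-subspace of a random chamber opposite to $C$ is a uniformly random complement. It contains a given point outside $C_{d-k}$ with probability $\theta_k/(\theta_d-\theta_{d-k})=q^{k-d}$.

(c) The formula follows from (b) and $w(V)=0$. It shows that $A^2=q^{-d}$ on $W_1$.
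\end{proof}

The next result is Springer's theorem on the longest element of an Iwahori-Hecke algebra \cite[Theorem 9.2.2]{GP}, specialized to type $A$. It was applied to opposition graphs in \cite{Brouwer,DMM1}.

\begin{result}\label{R:Springer}
The isotypic components $M_\lambda$ of the permutation module of $\GL(V)$ on chambers are indexed by the partitions $\lambda$ of $d$. Here $M_{(d)}=W_0$, and $M_{(d-1,1)}$ is a sum of $d-1$ copies of $U$. On $M_\lambda$ the operator $A^2$ is the scalar $q^{\kappa(\lambda)-\binom d2}$, where $\kappa(\lambda)=\sum_i\sum_{j=1}^{\lambda_i}(j-i)$.
\end{result}

\begin{lemma}\label{L:spectrum}
\begin{enumerate}[(a)]
\item For $g\in W_2$ we have $\|Ag\|\le q^{1-d}\|g\|$.
\item {\rm(\cite{DMM1,DMM2})} Every EKR-set $\EKR$ satisfies $\mu(\EKR)\le1/(q^{d/2}+1)$. If equality holds, then $e=\one_\EKR-\mu(\EKR)$ lies in $W_1$ and $Ae=-q^{-d/2}e$.
\end{enumerate}
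\end{lemma}
\begin{proof}
(a) Lemma \ref{L:action}(a) gives $W_1=M_{(d-1,1)}$. Every partition other than $(d)$ and $(d-1,1)$ is dominated by $(d-2,2)$. Moreover, $\kappa$ increases in the dominance order, and $\kappa((d-2,2))=\binom d2-2(d-1)$.

(b) With $\nu=\mu(\EKR)$ we have $0=\langle\one_\EKR,A\one_\EKR\rangle=\nu^2+\langle e,Ae\rangle\ge\nu^2-q^{-d/2}\nu(1-\nu)$. Since $q^{1-d}<q^{-d/2}$, both statements follow.
\end{proof}

\begin{result}[{\cite[Theorem 5.3.1]{Newman}, \cite{Tanaka}}]\label{R:subspaces}
A family of $n$-subspaces of $\ff_q^{2n}$ that pairwise meet non-trivially contains at most a fraction $1/(q^n+1)$ of all $n$-subspaces. In case of equality, it consists of all $n$-subspaces on a point or of all $n$-subspaces in a hyperplane.
\end{result}

We also need the expander mixing lemma for incident subspaces.

\begin{lemma}\label{L:mixing}
Let $1\le i<j<d$. Let $Y$ and $Z$ be sets of chambers such that membership in $Y$ depends only on $C_i$ and membership in $Z$ only on $C_j$. Then
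\[
\mu(Y\cap Z)\le\mu(Y)\mu(Z)+q^{-(j-i)/2}\sqrt{\mu(Y)\mu(Z)}.
\]
\end{lemma}
\begin{proof}
Let $T_k$ map a function on $k$-subspaces to the function on $(k+1)$-subspaces obtained by averaging. With respect to the uniform probability measures, $T_k^*T_k=(\theta_{d-k}I+J)/(\theta_{d-k}\theta_{k+1})$, where $J$ is the adjacency matrix of the Grassmann graph. The second largest eigenvalue of $J$ is $q^2\theta_{k-1}\theta_{d-k-1}-1$, see \cite[Theorem 9.3.3]{BCN}. So on functions of mean zero the squared norm of $T_k$ is $q\theta_k\theta_{d-k-1}/(\theta_{k+1}\theta_{d-k})<1/q$. Now apply $T_{j-1}\cdots T_i$ to $\one_Y-\mu(Y)$ and take the inner product with $\one_Z$.
\end{proof}

\section{Classifying maximum EKR-sets in even dimension}\label{sec:even}

In this section $d=2n$. The following proposition does not assume that $f$ comes from an EKR-set.

\begin{prop}\label{P:Boolean}
Let $f$ be a function on the chambers with values in $\{0,1\}$. Suppose that $e=f-\EE f$ lies in $W_1$ and satisfies $Ae=-q^{-n}e$. Then $f(C)$ depends only on $C_n$.
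\end{prop}
\begin{proof}
Write $e=\sum_kw_k^{(k)}$ with $w_k\in U$. By Lemma \ref{L:action}, the eigenvalue equation says that $w_{n-i}=q^iw_{n+i}$ for $1\le i<n$. We have to show that all these functions vanish. Assume that $w:=w_{n+i}\ne0$, and put $s=n-i$ and $t=n+i$. Then $1\le s\le t-2$. Comparing the values of $f$ on chambers that differ in one subspace, we find
\begin{equation}\label{E:steps}
w(T)-w(T')\in\{0,\pm1\}\quad\text{and}\quad w(S)-w(S')\in\{0,\pm q^{-i}\}
\end{equation}
for all neighbouring $t$-subspaces $T,T'$ and all neighbouring $s$-subspaces $S,S'$.

\medskip
\textbf{Step 1.} If $T,T'$ are neighbouring $t$-subspaces with $w(T)\neq w(T')$, then $w$ is constant on the points of $T\cap T'$.

Say $w(T)=w(T')+1$. Consider a chamber $C$ with $C_{t-1}=T\cap T'$, $C_t=T$ and $C_{t+1}=T+T'$. Replacing $T$ by $T'$ lowers $f$ by one, so $f(C)=1$. As $s<t-1$, any two neighbouring $s$-subspaces $S,S'$ of $T\cap T'$ belong to two such chambers that agree otherwise. Hence $w(S)=w(S')$. By connectedness, $w(S)$ is the same for all $s$-subspaces of $T\cap T'$, and Lemma \ref{L:inversion} proves the claim.

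\medskip
\textbf{Step 2.} We describe $w$ on a suitable $(t+1)$-subspace $B$.

Since $w$ is not constant, Lemma \ref{L:inversion} yields two neighbouring $t$-subspaces with different values. Let $B$ be their sum. The hyperplanes of $B$ are mutual neighbours. By \eqref{E:steps}, their values split them into two non-empty classes $\mathcal Y$ and $\mathcal Z$, and the two values differ by one.

By Step 1, $w$ is constant on $Y\cap Z$ for all $Y\in\mathcal Y$ and $Z\in\mathcal Z$. Any three hyperplanes of $B$ share a point, because $\dim B\ge4$. So the constant does not change when one of $Y$ and $Z$ is changed, and thus it is the same for all pairs. From now on we work in $B$ and subtract this constant from $w$. This preserves \eqref{E:steps} and the two classes.

Let $X$ be the set of points of $B$ where $w$ is non-zero. It is not empty, and no point of $X$ lies on hyperplanes of both classes. Any two points of $B$ lie on a common hyperplane, so all hyperplanes that meet $X$ belong to the same class, say $\mathcal Y$. The members of $\mathcal Z$ then miss $X$ and have value $0$. Replacing $w$ by $-w$ if necessary, the members of $\mathcal Y$ have value $1$. The formula of Lemma \ref{L:inversion} with $k=t$ shows that $w$ takes the same value $\lambda$ on all points of $X$. Clearly $\lambda>0$.

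\medskip
\textbf{Step 3.} We count the points of $X$ as seen from a point $P\in X$.

Every $t$-subspace of $B$ on $P$ contains exactly $1/\lambda$ points of $X$. Lemma \ref{L:inversion}, applied in $B/P$, shows that all $2$-subspaces of $B$ on $P$ contain the same number $r$ of points of $X\setminus\{P\}$. Let $S$ be an $s$-subspace of $B$ on $P$ and let $Z\in\mathcal Z$. Then $\dim(S\cap Z)=s-1$, so $S$ has a neighbour inside $Z$, and this neighbour has value $0$. As $w(S)>0$, \eqref{E:steps} gives $w(S)=q^{-i}$. Therefore
\[
1+r\theta_{t-1}=1/\lambda=q^i(1+r\theta_{s-1}).
\]
Since $\theta_{t-1}=\theta_{2i}+q^{2i}\theta_{s-1}$, this means that
\[
r\bigl(\theta_{2i}+(q^{2i}-q^i)\theta_{s-1}\bigr)=q^i-1.
\]
But $0<q^i-1<\theta_{2i}$, so the integer $r$ satisfies $0<r<1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
The classical sets have measure $p_n=1/(q^n+1)$, so a maximum EKR-set $\EKR$ attains the bound of Lemma \ref{L:spectrum}(b). By Proposition \ref{P:Boolean} there is a family $\mathcal I$ of $n$-subspaces with $\EKR=\{C\mid C_n\in\mathcal I\}$. Two complementary $n$-subspaces extend to opposite chambers, so the members of $\mathcal I$ pairwise meet. Result \ref{R:subspaces} now shows that $\EKR$ is classical.
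\end{proof}

\section{Densities on points}\label{sec:densities}

The estimates of this section hold for every $d\ge4$.

\subsection{The position of a point}

\begin{notation}
The \emph{position} $\pos_P(C)$ of a point $P$ in a chamber $C$ is the least $k$ with $P\le C_k$. Let $\Omega_k(P)$ be the set of chambers in which $P$ has position $k$. Its measure is $\pi_k:=q^{k-1}/N$. Let $R_P$ be the space of functions of mean zero that depend only on $\pos_P$, and let $\Pi_P$ be the orthogonal projection onto $R_P$. Dually, for a hyperplane $H$ let $\pos_H(C)$ be the least $k$ with $C_{d-k}\le H$, and define $R_H$ and $\Pi_H$ accordingly.
\end{notation}

The space $R_P$ is spanned by the functions $\one_{\{P\le C_k\}}-p_k$, and hence $W_1=\sum_PR_P$. For a hyperplane $H$ we have
\begin{equation}\label{E:hyperplane}
\sum_{P\le H}\one_{\{P\le C_k\}}=\theta_{k-1}+q^{k-1}\one_{\{C_k\le H\}}.
\end{equation}
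Thus $R_H\subseteq W_1$, and so $W_1$ is invariant under duality.

\begin{lemma}\label{L:frame}
The orthogonal projection onto $W_1$ is $\frac{N-1}N\sum_P\Pi_P=\frac{N-1}N\sum_H\Pi_H$.
\end{lemma}
\begin{proof}
Let $\psi$ be a function on $\{1,\dots,d\}$ with $\sum_k\pi_k\psi(k)=0$. Every chamber has $N\pi_k$ points in position $k$, so $\sum_Q\psi(\pos_Q)=0$. Since $\GL(V)$ is $2$-transitive on points, $\Pi_P\psi(\pos_Q)$ is the same for all $Q\ne P$. It therefore equals $-\psi(\pos_P)/(N-1)$. Summing over $P$ gives $\sum_P\Pi_P\psi(\pos_Q)=\frac N{N-1}\psi(\pos_Q)$. The functions $\psi(\pos_Q)$ span $W_1$, and each $\Pi_P$ vanishes on $W_1^\perp$. This proves the first formula, and the second is its dual.
\end{proof}

\begin{lemma}\label{L:variance}
For $g\in W_1$, every point $P$ and $1\le k\le d$ we have $\Var(g\mid\Omega_k(P))\le6q\|g\|^2$.
\end{lemma}
\begin{proof}
By Lemma \ref{L:frame} we have $g=\sum_Hg_H$ with $g_H=\frac{N-1}N\Pi_Hg$, and $\sum_H\|g_H\|^2\le\|g\|^2$. Write $g_H=\psi_H(\pos_H)$.

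The stabilizer of $P$ is transitive on $\Omega:=\Omega_k(P)$. It has two orbits on hyperplanes, namely those that contain $P$ and those that do not. It is $2$-transitive on both, as it induces the projective linear group on the first and the affine group on the second. Let $\mathcal O$ be one of these orbits. Then $|\mathcal O|\ge N/(q+1)$.

For $H,H'\in\mathcal O$, consider the covariance of $\psi(\pos_H)$ and $\psi'(\pos_{H'})$ on $\Omega$. For $H=H'$ it is a positive semidefinite form $K(\psi,\psi')$ that does not depend on $H$. For $H\ne H'$ it does not depend on the pair, and it equals $-K(\psi,\psi')/(|\mathcal O|-1)$ because $\sum_{H'\in\mathcal O}\psi'(\pos_{H'})$ is constant on $\Omega$. With all sums over $\mathcal O$, we obtain
\[
\Var\Bigl(\sum g_H\Bigm|\Omega\Bigr)=\frac{|\mathcal O|\sum K(\psi_H,\psi_H)-K(\sum\psi_H,\sum\psi_H)}{|\mathcal O|-1}\le2\sum\EE(g_H^2\mid\Omega).
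\]
The probability on $\Omega$ that $\pos_H=j$ is the same for all $H\in\mathcal O$, and a chamber has only $N\pi_j$ hyperplanes in position $j$. So this probability is at most $N\pi_j/|\mathcal O|\le(q+1)\pi_j$. Hence $\EE(g_H^2\mid\Omega)\le(q+1)\|g_H\|^2$. Combining the two orbits costs another factor $2$, and $4(q+1)\le6q$.
\end{proof}

\begin{lemma}\label{L:local}
Let $\EKR$ be an EKR-set, $P$ a point and $1\le k\le d$. Let $x_k$ be the density of $\EKR$ in $\Omega_k(P)$, and let $y_k$ be the measure of $Y=\{C\in\EKR\mid P\not\le C_{d-k}\}$. Then
\[
x_ky_k\le64\,q^{1-d}(1-x_k).
\]
\end{lemma}
\begin{proof}
Put $\Omega=\Omega_k(P)$, $h=A\one_Y$ and $r=\EE(h\mid\Omega)$. By Lemma \ref{L:action}(b), the function $A\one_\Omega$ is at least $q^{k-d}-q^{k-1-d}\ge\pi_k/2$ on $Y$. Hence $r=\langle A\one_\Omega,\one_Y\rangle/\pi_k\ge y_k/2$.

Since $h$ vanishes on $\EKR$, the Cauchy-Schwarz inequality gives $r^2\le(1-x_k)\EE(h^2\mid\Omega)$, that is,
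\[
x_kr^2\le(1-x_k)\Var(h\mid\Omega).
\]
The components $h_1\in W_1$ and $h_2\in W_2$ of $h$ satisfy $\|h_1\|^2\le q^{-d}y_k$ and $\|h_2\|^2\le q^{2-2d}y_k$. Using Lemma \ref{L:variance} and $1/\pi_k\le2q^{d-1}$, we get
\[
\Var(h\mid\Omega)\le2\Var(h_1\mid\Omega)+2\|h_2\|^2/\pi_k\le16\,q^{1-d}y_k.
\]
The assertion follows.
\end{proof}

\subsection{Deviations}

\begin{notation}
Let $X$ be a set of chambers of measure $\nu>0$. For $0\le k\le d$ and a point $P$ put $b_k(P)=\mu(X\cap\{P\le C_k\})-p_k\nu$. For $1\le k<d$, the $k$-th \emph{deviation} $a_k\ge0$ of $X$ is defined by
\[
a_k^2=\frac1{p_k}\sum_Pb_k(P)^2.
\]
Note that $b_0=b_d=0$. We put $a_0=a_d=0$.
\end{notation}

A large EKR-set must have large deviations in two dimensions that are nearly complementary.

\begin{lemma}\label{L:form}
If $X$ is an EKR-set, then
\[
\nu^2\le q^{1-d}\nu+3q^{-d/2}\sum_{k=1}^{d-1}\bigl(a_k+q^{-1/2}a_{k-1}+q^{-1/2}a_{k+1}\bigr)a_{d-k}.
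\]
\end{lemma}
\begin{proof}
Let $f=\one_X$. From $\langle f,Af\rangle=0$ and Lemmas \ref{L:spectrum}(a) and \ref{L:frame} we obtain
\[
\nu^2\le q^{1-d}\nu+\sum_P|\langle f,A\Pi_Pf\rangle|.
\]
Fix $P$, put $u_k=\one_{\{P\le C_k\}}-p_k$, and write $b_k$ for $b_k(P)=\langle f,u_k\rangle$. The density of $X$ in $\Omega_k(P)$ is $x_k=\nu+Nq^{1-k}(b_k-b_{k-1})$, and $\Pi_Pf=\sum_{k=1}^{d-1}(x_k-x_{k+1})u_k$. As $Au_k=-q^{k-d}u_{d-k}$, it follows that
\[
\langle f,A\Pi_Pf\rangle=-Nq^{-d}\sum_{k=1}^{d-1}\bigl((q+1)b_k-qb_{k-1}-b_{k+1}\bigr)b_{d-k}.
\]
Now sum over $P$, using $Nq^{-d}\le1/(q-1)$ and $\sum_P|b_i(P)b_j(P)|\le q^{(i+j)/2-d}a_ia_j$.
\end{proof}

Next we bound the deviations from above. Part (b) below is a level one inequality of the kind known from the work of Dinur, Khot, Kindler, Minzer and Safra \cite{DKKMS,KMS} on Grassmann graphs and of Ellis, Kindler and Lifshitz \cite{EKL} on linear maps. The fourth moment method comes from those papers. We give a proof because we need the dependence on $q$.

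\begin{lemma}\label{L:deviation}
Let $X$ be any set of chambers of measure $\nu>0$ and let $1\le k<d$.
\begin{enumerate}[(a)]
\item If $X$ has density at most $\tau$ in $\{C_k=S\}$ for every $k$-subspace $S$, then $a_k^2\le\tau\nu$. In particular, $a_k^2\le\nu$ always holds.
\item If $X$ has density at most $\varepsilon$ in $\{P\le C_k\}$ for every point $P$ and in $\{C_k\le H\}$ for every hyperplane $H$, then $a_k^2\le(4\varepsilon^{2/3}+8q\sqrt\nu)\,\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $w=b_k/p_k$ and $a=a_k$. Then $w\in U$, and
\[
\langle\one_X,w^{(k)}\rangle=p_k\sum_Pw(P)^2=a^2.
\]

(a) If $p'$ is the probability that $C_k$ contains two given distinct points, then $\|w^{(k)}\|^2=(p_k-p')\sum_Pw(P)^2\le a^2$. The conditional expectation of $\one_X$ given $C_k$ has squared norm at most $\tau\nu$. Hence $a^2\le\sqrt{\tau\nu}\,a$.

(b) We have $\nu\le\varepsilon$ by averaging, so $|w(P)|\le\varepsilon$ for all $P$. Regard $w$ as a function on $V$ by putting $w(v)=w(\langle v\rangle)$ for $v\neq0$ and $w(0)=0$. For a uniformly random $v\in V$, it has mean zero and its variance $\sigma^2$ satisfies
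\[
\theta_k\sigma^2=(q^k-1)q^{-d}\sum_Pw(P)^2\le a^2.
\]

We first bound the Fourier coefficients $\widehat w(\chi)=\EE_v\,w(v)\chi(v)$. The trivial character gives $0$. Any other additive character $\chi$ of $V$ is a non-trivial character of $\ff_q$ composed with a non-zero linear form. If $H$ is the kernel of this form, then $\widehat w(\chi)=q^{1-d}w(H)$. Let $\delta$ be the density of $X$ in $\{C_k\le H\}$. The inner product of \eqref{E:hyperplane} with $\one_X-\nu$ gives $p_kw(H)=q^{k-1}p_{d-k}(\delta-\nu)$. Therefore
\begin{equation}\label{E:Fourier}
|\widehat w(\chi)|\le q^{k-d}\,\frac{p_{d-k}}{p_k}\,\varepsilon\le2q^{-k}\varepsilon.
\end{equation}

Let $M:\ff_q^k\to V$ be a uniformly random linear map. For each point $u=\langle x\rangle$ of $\ff_q^k$ put $\xi_u=w(Mx)$. With probability more than $1/4$ the map $M$ is injective. In that case its image $S$ is a uniformly random $k$-subspace and $\sum_u\xi_u=w(S)$. Hence
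\[
\EE\,(w^{(k)})^4\le4\sum_{u_1,u_2,u_3,u_4}\EE(\xi_{u_1}\xi_{u_2}\xi_{u_3}\xi_{u_4}).
\]
If some $u_i$ is not in the span of the other three points, then $\xi_{u_i}$ is independent of the other factors and the term vanishes. We sort the remaining quadruples by the dimension of their span.
\begin{enumerate}[1.]
\item In dimension one, all four points are equal. These terms contribute at most $\theta_k\varepsilon^2\sigma^2\le\varepsilon^2a^2$.
\item In dimension two, no point occurs three times. So the quadruple splits into two pairs of distinct points, and its term is at most $\sigma^4$ by the Cauchy-Schwarz inequality. There are at most $3\theta_k^2(q+1)^2$ such quadruples. They contribute at most $7q^2a^4$.
\item In dimension three, the four points satisfy a unique linear relation, and all its coefficients are non-zero. There are at most $\theta_k^3(q-1)^2\le q^{2k}\theta_k$ such quadruples. As $w$ is invariant under non-zero scalars, each term equals
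\[
\EE_{x,y,z\in V}\,w(x)w(y)w(z)w(x+y+z)=\sum_\chi\widehat w(\chi)^4\le4q^{-2k}\varepsilon^2\sigma^2,
\]
by \eqref{E:Fourier} and Parseval's identity. These terms contribute at most $4\varepsilon^2a^2$.
\end{enumerate}
H\"older's inequality now gives $a^8\le\nu^3\,\EE\,(w^{(k)})^4\le\nu^3(20\varepsilon^2a^2+28q^2a^4)$. So $\gamma=a^2/\nu$ satisfies $\gamma^4\le20\varepsilon^2\gamma+28q^2\nu\gamma^2$. It follows that $\gamma^3\le40\varepsilon^2$ or $\gamma^2\le56q^2\nu$.
\end{proof}

\section{Classifying maximum EKR-sets in odd dimension}\label{sec:odd}

In this section $d=2n+1$ with $n\ge3$. We begin with the chambers in which a given point has the middle position. For flags of type $\{n,n+1\}$, the same passage to a quotient is used in \cite{H2}.

\begin{lemma}\label{L:middle}
Let $\EKR$ be an EKR-set and $P$ a point. The density of $\EKR$ in $\Omega_{n+1}(P)$ is at most $1/(q^n+1)$. Equality holds if and only if $\EKR\cap\Omega_{n+1}(P)=\{C\in\Omega_{n+1}(P)\mid C_{n+1}/P\in\mathcal I\}$ for a family $\mathcal I$ as in Example \ref{ex:classical}(b).
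\end{lemma}
\begin{proof}
For $C\in\Omega_{n+1}(P)$, define a chamber $\bar C$ of $V/P$ by $\bar C_i=(C_i+P)/P$ for $i\le n$ and $\bar C_i=C_{i+1}/P$ for $i\ge n$. By symmetry, all chambers of $V/P$ have the same number of preimages. Suppose that $\bar C$ and $\bar D$ are opposite. For $i\le n$ we then have $(C_i+P)\cap D_{d-i}=P$ and hence $C_i\cap D_{d-i}=\{0\}$. Likewise $D_i\cap C_{d-i}=\{0\}$, so $C$ and $D$ are opposite. The image of $\EKR\cap\Omega_{n+1}(P)$ is therefore an EKR-set of $V/P$, and Theorem \ref{thm:even} applies.
\end{proof}

In particular, the classical sets have measure
\[
\mu^*:=p_n+\frac{\pi_{n+1}}{q^n+1}=\frac{\theta_{2n}+q^n}{(q^n+1)\,\theta_{2n+1}},
\]
so their size is the one stated in Theorem \ref{thm:odd}. We show that any other EKR-set of at least this size has small density on every point and every hyperplane.

\begin{prop}\label{P:spread}
Let $\EKR$ be an EKR-set with $\mu(\EKR)\ge\mu^*$ that is not classical, and let $1\le k<d$. For every point $P$ and every hyperplane $H$, the densities of $\EKR$ in $\{P\le C_k\}$ and in $\{C_{d-k}\le H\}$ are at most $2^{12}(q^{1-n}+q^{2-k})$.
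\end{prop}
\begin{proof}
By duality it suffices to treat $P$. We may assume that $q^{n-1}\ge2^8$, since otherwise the bound exceeds $1$. Define $x_j$ and $y_j$ as in Lemma \ref{L:local}. We have $\mu(\EKR)=\sum_{j\le n+1}\pi_jx_j+y_n$, so
\[
y_n\ge\sum_{j=1}^n\pi_j(1-x_j)+\pi_{n+1}\Bigl(\frac1{q^n+1}-x_{n+1}\Bigr).
\]
By Lemma \ref{L:middle}, all terms on the right are non-negative, and $y_n=0$ would force $\EKR$ to be classical. Thus $y_n>0$ and $1-x_n\le y_n/\pi_n$. Lemma \ref{L:local} now gives
\[
x_n\le64q^{1-d}/\pi_n\le2^7q^{1-n}\le1/2,\qquad\text{and so}\qquad y_n\ge\pi_n/2\ge q^{-n-1}/4.
\]

For $j\ge n$ we have $y_j\ge y_n$, and Lemma \ref{L:local} yields $x_j\le2^8q^{1-n}$. For $j<n$ with $q^{j-2}\ge2^{11}$ it follows that
\[
y_j=y_n-\sum_{l=n+2}^{d-j}\pi_lx_l\ge\tfrac14q^{-n-1}-2^8q^{1-n}q^{-j}\ge\tfrac18q^{-n-1},
\]
and Lemma \ref{L:local} yields $x_j\le2^9q^{1-n}$. Finally, the sets $\Omega_j(P)$ with $q^{j-2}<2^{11}$ have total measure at most $2^{11}q^{2-d}$. Altogether,
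\[
\mu(\EKR\cap\{P\le C_k\})\le2^9q^{1-n}p_k+2^{11}q^{2-d}.
\]
Dividing by $p_k\ge q^{k-d}/2$ gives the assertion.
\end{proof}

Together with Lemma \ref{L:deviation}(b), this controls the deviations in dimensions near $n$. For the other dimensions we use that few chambers of $\EKR$ can contain both a small and a large subspace on which $\EKR$ is dense.

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Assume that $\EKR$ is an EKR-set with $\mu(\EKR)\ge\mu^*$ that is not classical. We derive a contradiction when $q^n$ is large. All implied constants are absolute. Put
\[
m=\lfloor2n/3\rfloor,\qquad\tau=q^{-1-n/12},\qquad\eta=q^{-n/48}.
\]
Since $n\le\log_2(q^n)$, we have $n^2\eta\to0$ as $q^n\to\infty$.

\medskip
\textbf{Step 1.} We pass to a large subset $X$ of $\EKR$.

Call a $k$-subspace $S$ \emph{dense} if $\EKR$ has density more than $\tau$ in $\{C_k=S\}$. The set $Z_k$ of all chambers with a dense $k$-subspace has measure at most $\mu(\EKR)/\tau$. Let $1\le i\le m$ and $d-m\le j<d$, so that $j-i\ge1+2n/3$. Lemma \ref{L:mixing} and the bound $\mu(\EKR)\le q^{-d/2}$ give
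\[
\frac{\mu(Z_i\cap Z_j)}{\mu(\EKR)}\le\frac{q^{-d/2}}{\tau^2}+\frac{q^{-1/2-n/3}}\tau=q^{3/2-5n/6}+q^{1/2-n/4}\le2q^{-n/12},
\]
where we used $n\ge3$. There are fewer than $n^2$ such pairs $(i,j)$. So for large $q^n$, at least two thirds of the chambers of $\EKR$ have no dense subspace of dimension at most $m$, or no dense subspace of dimension at least $d-m$. By duality we may assume that the set $X$ of chambers of $\EKR$ without a dense subspace of dimension at most $m$ has measure
\begin{equation}\label{E:nu}
\nu\ge\mu(\EKR)/3\ge p_n/3\ge q^{-n-1}/6.
\end{equation}

\medskip
\textbf{Step 2.} We bound the deviations $a_k$ of $X$.

For $k\le m$, the set $X$ has density at most $\tau$ in every set $\{C_k=S\}$. Lemma \ref{L:deviation}(a) gives
\begin{equation}\label{E:low}
a_k\le q^{-1/2}\eta\sqrt\nu\qquad(k\le m).
\end{equation}
For $m<k<d-m$, both $k$ and $d-k$ exceed $m$. As $X\subseteq\EKR$, Proposition \ref{P:spread} allows us to apply Lemma \ref{L:deviation}(b) with $\varepsilon=2^{13}q^{1-m}$. Since $\nu\le q^{-d/2}$, this gives $a_k^2=O(q^{-2(m-1)/3}+q^{3/4-n/2})\,\nu$. Both exponents are at most $-1/2-n/24$. For the first one, use $m=2$ if $n=3$, and $m\ge(2n-2)/3$ if $n\ge4$. Hence
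\begin{equation}\label{E:mid}
a_k=O(q^{-1/4}\eta\sqrt\nu)\qquad(m<k<d-m).
\end{equation}
For all other $k$ we have $a_k\le\sqrt\nu$.

\medskip
\textbf{Step 3.} We apply Lemma \ref{L:form} to $X$.

For each $k$, either \eqref{E:low} applies to one of $k$ and $d-k$, or \eqref{E:mid} applies to both. In either case $a_ka_{d-k}=O(q^{-1/2}\eta\nu)$. The smaller of $k\pm1$ and $d-k$ is at most $n+1<d-m$, so $a_{k\pm1}a_{d-k}=O(\eta\nu)$. Lemma \ref{L:form} therefore yields
\[
\nu\le q^{-2n}+O\bigl(nq^{-d/2}q^{-1/2}\eta\bigr)=O(n\eta)\,q^{-n-1}.
\]
This contradicts \eqref{E:nu} as soon as $q^n$ exceeds an absolute constant.
\end{proof}

\begin{remark}
Let $J\subseteq\{1,\dots,d-1\}$ be invariant under $j\mapsto d-j$ and contain $\lfloor d/2\rfloor$. Given pairwise non-opposite flags of type $J$, the chambers that contain one of them form an EKR-set of the same measure, and every classical set arises in this way. Hence Theorems \ref{thm:even} and \ref{thm:odd} also classify the maximum EKR-sets of flags of type $J$, for the same pairs $(d,q)$. In particular, the classification of maximum sets of flags of type $\{n,n+1\}$ in \cite{H2} holds whenever $n\ge3$ and $q^n\ge c$.
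\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} A. Blokhuis and A. E. Brouwer. Cocliques in the Kneser graph on line-plane flags in $\PG(4,q)$. \emph{Combinatorica} 37 (2017), 795--804.

\bibitem{Brouwer} A. E. Brouwer. The eigenvalues of oppositeness graphs in buildings of spherical type. In \emph{Combinatorics and Graphs}, Contemp. Math. 531, Amer. Math. Soc., 2010, 1--10.

\bibitem{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier. \emph{Distance-Regular Graphs}. Springer, 1989.

\bibitem{DHMM} J. De Beule, P. Heering, S. Mattheus and K. Metsch. The largest sets of non-opposite chambers in spherical buildings of type $B$. arXiv:2505.14322.

\bibitem{DMM1} J. De Beule, S. Mattheus and K. Metsch. An algebraic approach to Erd\H{o}s-Ko-Rado sets of flags in spherical buildings. \emph{J. Combin. Theory Ser. A} 192 (2022), 105657.

\bibitem{DMM2} J. De Beule, S. Mattheus and K. Metsch. An algebraic approach to Erd\H{o}s-Ko-Rado sets of flags in spherical buildings II. arXiv:2408.05015.

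\bibitem{DKKMS} I. Dinur, S. Khot, G. Kindler, D. Minzer and M. Safra. On non-optimally expanding sets in Grassmann graphs. \emph{Israel J. Math.} 243 (2021), 377--420.

\bibitem{EKL} D. Ellis, G. Kindler and N. Lifshitz. An analogue of Bonami's Lemma for functions on spaces of linear maps, and 2-2 Games. arXiv:2209.04243.

\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado. Intersection theorems for systems of finite sets. \emph{Quart. J. Math. Oxford Ser. (2)} 12 (1961), 313--320.

\bibitem{FW} P. Frankl and R. M. Wilson. The Erd\H{o}s-Ko-Rado theorem for vector spaces. \emph{J. Combin. Theory Ser. A} 43 (1986), 228--236.

\bibitem{GP} M. Geck and G. Pfeiffer. \emph{Characters of Finite Coxeter Groups and Iwahori-Hecke Algebras}. Oxford University Press, 2000.

\bibitem{H1} P. Heering. On the largest independent sets in the Kneser graph on chambers of $\PG(4,q)$. arXiv:2405.20891.

\bibitem{H2} P. Heering. Cocliques in the Kneser graph on $(n-1,n)$-flags of $\PG(2n,q)$. arXiv:2603.09769.

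\bibitem{HLM} P. Heering, J. Lansdown and K. Metsch. Maximum Erd\H{o}s-Ko-Rado sets of chambers and their antidesigns in vector-spaces of even dimension. arXiv:2406.00740.

\bibitem{HM} P. Heering and K. Metsch. Maximal cocliques and the chromatic number of the Kneser graph on chambers of $\PG(3,q)$. arXiv:2311.10392.

\bibitem{KMS} S. Khot, D. Minzer and M. Safra. Pseudorandom sets in Grassmann graph have near-perfect expansion. \emph{Ann. of Math. (2)} 198 (2023), 1--92.

\bibitem{MW} K. Metsch and D. Werner. Maximal cocliques in the Kneser graph on plane-solid flags in $\PG(6,q)$. \emph{Innov. Incidence Geom.} 18 (2020), 39--55.

\bibitem{Newman} M. W. Newman. \emph{Independent Sets and Eigenspaces}. PhD thesis, University of Waterloo, 2004.

\bibitem{Tanaka} H. Tanaka. Classification of subsets with minimal width and dual width in Grassmann, bilinear forms and dual polar graphs. \emph{J. Combin. Theory Ser. A} 113 (2006), 903--910.

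\end{thebibliography}

\end{document}
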